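\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\KL}[2]{D(#1\mathbin\Vert #2)}
\newcommand{\bb}{\mathcal B_N}

\title{Sharp Comparison of Weak and Strong Moments\\ of Convex Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let \(X\) be a \((-1/r)\)-concave random vector, \(2\le r\le\infty\), let
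\(N\) be a seminorm, and let \(s_p\) be the associated weak \(p\)th moment.
For \(1\le p<r\), we prove that \(\|N(X)\|_p\le A_{p,r}(\E N(X)+Cs_p)\), where
\(C\) is absolute and the coefficient
\(A_{p,r}=(r-1)(\Gamma(r-p)/\Gamma(r))^{1/p}\) is best possible. This extends
Zhang's solution of Lata{\l}a's conjecture to heavy-tailed laws. For
\(p\le r-1\), we also prove that
\(\|N(X)\|_p\le(1+\varepsilon)s_p+C\varepsilon^{-1}\E N(X)\).
The order \(\varepsilon^{-1}\) is optimal, already for symmetric log-concave laws.
\end{abstract}

\section{Introduction}
Throughout, \(X\) is a random vector in \(\R^d\) with law \(\mu\), \(N\) is a
seminorm, and \(\bb\) is the set of linear functionals \(u\) with \(|u|\le N\).
We write
\[
 m=\E N(X),\qquad s_p=\sup_{u\in\bb}\|u(X)\|_p\quad(1\le p<\infty),
\]
and \(C\) denotes an absolute constant that may change from line to line.
Both \(m\) and \(s_p\) are lower bounds for \(\|N(X)\|_p\). The reverse inequality
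\begin{equation}\label{eq:pair}
 \|N(X)\|_p\le C_1m+C_2s_p
\end{equation}
for log-concave \(X\) was conjectured by \citet{latala} and proved by
\citet{zhang}, with \(C_1=1\) and \(C_2=2+2e\). We weaken the hypothesis to
allow polynomial tails, and we determine how close \(C_2\) can be to one.

Let \(G_c\) denote a gamma variable with density \(t^{c-1}e^{-t}/\Gamma(c)\), and put
\[
 A_{p,r}=\frac{\|1/G_r\|_p}{\E(1/G_r)}
 =(r-1)\left(\frac{\Gamma(r-p)}{\Gamma(r)}\right)^{1/p},
 \qquad A_{p,\infty}=1.
\]
This quantity increases with \(p\), so \(1\le A_{p,r}\le A_{r-1,r}\le e\)
for \(1\le p\le r-1\).

\begin{theorem}\label{thm:main}
Let \(2\le r\le\infty\), let \(X\) be \((-1/r)\)-concave, and let \(N\) be a
seminorm. For \(1\le p<r\),
\begin{equation}\label{eq:main}
 \|N(X)\|_p\le A_{p,r}\,(m+Cs_p).
\end{equation}
If also \(p\le r-1\), then for \(0<\varepsilon\le1\),
\begin{equation}\label{eq:eps}
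 \|N(X)\|_p\le(1+\varepsilon)s_p+\frac{C}{\varepsilon}\,m.
\end{equation}
\end{theorem}
\noindent We call \(X\) \((-1/r)\)-concave if
\[
 \mu\bigl(\theta A+(1-\theta)B\bigr)^{-1/r}
 \le\theta\mu(A)^{-1/r}+(1-\theta)\mu(B)^{-1/r}
\]
whenever \(A,B\) are compact sets of positive measure and \(0<\theta<1\).
The limiting case \(r=\infty\) is log-concavity. Multivariate Student and
Pareto laws with tail exponent \(r\) are examples, and they show that the
restriction \(p<r\) is needed. Both bounds are sharp in the following sense.

\begin{theorem}\label{thm:sharp}
\textup{(i)} Fix \(1\le p<r<\infty\). If \eqref{eq:pair} holds for all
\((-1/r)\)-concave vectors and all norms in all dimensions, then
\(C_1\ge A_{p,r}\). If \(C_1=A_{p,r}\), then \(C_2\ge A_{p,r}-1\).

\textup{(ii)} If \(C_1\ge1\) and \eqref{eq:pair} holds for all symmetric
log-concave vectors, all norms and all \(p\), then \(C_2\ge1+1/(2000\,C_1)\).
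\end{theorem}

For log-concave laws, the least admissible \(C_2\) therefore satisfies
\(C_2-1\asymp1/C_1\) over the whole range \(C_1\ge1\), and
\[
 \max\{m,s_p\}\le\|N(X)\|_p\le m+s_p+C\min\bigl\{s_p,\sqrt{ms_p}\bigr\}.
\]
In particular, when a strong moment is far above the mean, a single linear
functional accounts for all but a vanishing fraction of it.

For log-concave laws, \eqref{eq:pair} was first obtained for the Euclidean
norm by \citet{paouris}, and then for \(\ell_q\) norms, with constants depending
on \(q\), by \citet{ls}. \citet{zhang} also showed that \(C_1=C_2=1\) is
impossible. For \((-1/r)\)-concave laws, the closest earlier result is that of
\citet{convex}, who proved \eqref{eq:pair} for the Euclidean norm when
\(r\ge(1+\varepsilon)p\), with \(C_1\) depending on \(\varepsilon\).

The proof starts from the classical representation of a convex measure as a
central projection of a log-concave one. The first and the \(p\)th moments of
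\(N(X)\) then become moments under two different log-concave laws, and the
task is to compare them without losing a factor. We realise the second law as a
section of a log-concave function and the first as a mixture of parallel
sections. Zhang's comparison of information budgets extends to such sections,
at a cost measured by the curvature of their log-mass. A one-dimensional
stability estimate shows that this cost is repaid by the normalising constant,
which gives the exact coefficient \(A_{p,r}\). Applying the same comparison to
the level sets of \(N\) gives \eqref{eq:eps}. For \(p<2\) and for \(p>r-1\),
the proof of \eqref{eq:main} also uses the recent solution of the
Kannan--Lov\'asz--Simonovits conjecture.

\section{Parallel sections and the moment comparison}\label{sec:sections}

For a law \(P\) on \(\R^n\), write \(m(P)\) and \(s_p(P)\) for the mean and the
weak moments of a fixed nonzero seminorm \(N\). Relative entropy is denoted by
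\(\KL PQ\), mutual information by \(I\), and \(\xi,\xi'\) are independent
exponential variables of mean one.

Let \(F\) be a bounded log-concave Borel function on \(\R^n\times[0,\infty)\)
with bounded support. Put
\[
 e^{\chi(z)}=\int F(x,z)\dd x,\qquad \mu_z(\mathrm dx)=e^{-\chi(z)}F(x,z)\dd x,
\]
and suppose that \(\chi\) is finite on \([0,z^*)\). By Pr\'ekopa's theorem,
\(\chi\) is concave. With \(\chi'\) its right derivative, define
\[
 \beta(0)=0,\qquad \beta(z)=\chi(z)-z\chi'(z)-\chi(0)\ge0\quad(0<z<z^*).
\]
Fix a probability law \(\varpi\) on \([0,z^*)\) with \(\int\beta\dd\varpi<\infty\)
and an exponent \(p\ge1\), and set
\[
 \bar\mu=\int\mu_z\dd\varpi,\qquad \bar\beta=\int\beta\dd\varpi,\qquad
 w=m(\bar\mu)+s_1(\bar\mu),\qquad s=s_p(\mu_0).
\]

Following \citet{zhang}, fix \(u_1,\ldots,u_\ell\in\bb\) and a law \(\rho\) on
the indices, and let
\[
 R_P(h)=\sup\{\E u_L(W):W\sim P,\ L\sim\rho,\ I(L;W)\le h\}.
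\]
This function is nondecreasing. It is concave because mutual information is
convex on couplings with given marginals. The next lemma and its proof adapt
\citet[Proposition~2.2]{zhang}, which treats a single section.

\begin{lemma}\label{lem:budget}
If \(D=\KL\nu{\mu_0}<\infty\), \(h\ge0\) and \(\delta>0\), then
\[
 R_\nu(h+\delta)-R_\nu(\delta)\le\left(1+\frac{D+\bar\beta}{\delta}\right)w.
\]
\end{lemma}

\begin{proof}
Fix \(z\in[0,z^*)\) and \(0<\theta<1\), and put \(z'=(1-\theta)z\).
Let \(P_0\) and \(P_1\) have finite entropy relative to \(\mu_z\) and \(\mu_0\),
respectively. Let \(P_\theta\) be the law of \((1-\theta)X_0+\theta X_1\) under
their optimal quadratic coupling. For a law \(P\) with density \(g\),
\[
 \KL P{\mu_z}=\int g\log g-\int g\log F(\cdot,z)+\chi(z).
\]
Both \(\int g\log g\) and \(-\int g\log F\) are bounded below, so they are finite
at the two endpoints. The first is convex along the interpolation
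\citep{mccann}, and \(-\log F\) is jointly convex. Since
\(\chi(z')\le\chi(z)-\theta z\chi'(z)\), we obtain
\begin{equation}\label{eq:interp}
 \KL{P_\theta}{\mu_{z'}}
 \le(1-\theta)\KL{P_0}{\mu_z}+\theta\KL{P_1}{\mu_0}+\theta\beta(z).
\end{equation}

Now take \(L\sim\rho\), \(X_0\sim\mu_z\) and \(X_1\sim\nu\) with
\(I(L;X_0)\le a\) and \(I(L;X_1)\le c\). Couple \(X_0\) and \(X_1\) optimally
given \(L\), and put \(Z=(1-\theta)X_0+\theta X_1\) and \(D_z=D+\beta(z)\).
Averaging \eqref{eq:interp} over \(L\) and using the chain rule gives
\[
 I(L;Z)\le\eta:=(1-\theta)a+\theta(c+D_z).
\]
Sample \(L'\) from the conditional law of \(L\) given \(Z\), using fresh
randomness. Then \(\E u_{L'}(Z)=\E u_L(Z)\), and \(I(L';X_j)\le\eta\) by data
processing. By linearity of the \(u_i\), and after taking suprema,
\[
 (1-\theta)R_{\mu_z}(a)+\theta R_\nu(c)
 \le(1-\theta)R_{\mu_z}(\eta)+\theta R_\nu(\eta).
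\]
For \(0<t\le\delta\), choose \(c=a+t+\delta\) and \(\theta=t/(t+\delta+D_z)\),
so that \(\eta=a+t\). Using also the concavity of \(R_\nu\), we get
\[
 R_\nu(a+t+\delta)-R_\nu(a+\delta)
 \le\frac t\delta\bigl(R_\nu(c)-R_\nu(\eta)\bigr)
 \le\left(1+\frac{D_z}\delta\right)\bigl(R_{\mu_z}(a+t)-R_{\mu_z}(a)\bigr).
\]
These inequalities telescope over \([0,h]\). With \(\bar u=\sum_i\rho_iu_i\in\bb\),
\[
 \frac{R_\nu(h+\delta)-R_\nu(\delta)}{1+D_z/\delta}
 \le R_{\mu_z}(h)-R_{\mu_z}(0)\le\int(N-\bar u)\dd\mu_z .
\]
Integrate with respect to \(\varpi\) and apply Jensen's inequality on the left.
\end{proof}

The next lemma estimates the remaining term \(R_\nu(\delta)\). Define
\(\phi(y)=\min\{e^y,10(1+y)\}\), which is increasing and \(50\)-Lipschitz
on \([0,\infty)\).

\begin{lemma}\label{lem:level}
Suppose that \(D=\KL\nu{\mu_0}<\infty\) and that \(\nu\) is concentrated on a
set \(S\) with \(\mu_0(S)=e^{-q}\). For \(\delta>0\),
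\begin{equation}\label{eq:level}
 \int N\dd\nu\le s\,\phi(q/p)+\frac{100s}{p}(D-q+\delta+1)
 +\left(1+\frac{D+\bar\beta}{\delta}\right)w.
\end{equation}
\end{lemma}

\begin{proof}
Under \(\mu_0\), a nonzero \(u\in\bb\) has a continuous log-concave survival
function. Hence \(u=Q(\xi)\), where \(Q\) is concave and increasing and \(\xi\) is
an exponentially distributed function of \(u\). Markov's inequality gives
\(Q(x)\le se^{x/p}\) and \(Q(1)\ge-2s\). Thus \(Q\le e^2s\) up to \(1+p\), and
beyond that point its slope is at most \((e^2+2)s/p\). It follows that
\begin{equation}\label{eq:quantile}
 u\le s\,\phi(\xi/p)\le s\,\phi(q/p)+\frac{50s}{p}(\xi-q)_+ .
\end{equation}
Under \(\mu_S=\mu_0(\,\cdot\mid S)\), the variable \((\xi-q)_+\) exceeds \(y\)
with probability at most \(e^{-y}\), so \(\int e^{(\xi-q)_+/2}\dd\mu_S\le2\).
By the Gibbs variational inequality, every \(P\ll\mu_S\) satisfies
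\[
 \int u\dd P\le s\,\phi(q/p)+\frac{100s}{p}\bigl(\KL P{\mu_S}+1\bigr).
\]
If \(W\sim\nu\) and \(I(L;W)\le\delta\), the conditional laws of \(W\) given
\(L\) have average entropy at most \(\delta+D-q\) relative to \(\mu_S\).
So \(R_\nu(\delta)\) is bounded by the first two terms in \eqref{eq:level}.

Let \(\rho\) be the law under \(\nu\) of the first index maximising \(u_i\).
Then \(R_\nu(\log\ell+\delta)=\int\max_iu_i\dd\nu\). Apply
Lemma~\ref{lem:budget}, and let the \(u_i\) exhaust a dense sequence in \(\bb\).
\end{proof}

\begin{proposition}[Moment comparison for sections]\label{prop:sections}
We have
\begin{align}
 \|N\|_{L^p(\mu_0)}&\le\left(1+\frac{\bar\beta}{\delta}\right)w+\frac{C\delta}{p}\,s
 &&(\delta\ge p),\label{eq:large}\\
 \|N\|_{L^p(\mu_0)}&\le\left((20p)^{1/p}+\frac{200\delta}{p}\right)s
 +\frac{2p+\bar\beta}{\delta}\,w&&(1\le\delta\le p).\label{eq:small}
\end{align}
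\end{proposition}

\begin{proof}
For \eqref{eq:large}, take \(\nu\) proportional to \(N^p\mu_0\).
Jensen's inequality gives \(\|N\|_{L^p(\mu_0)}\le e^{-D/p}\int N\dd\nu\).
Use \eqref{eq:level} with \(q=0\), and note that
\(1+(D+\bar\beta)/\delta\le e^{D/p}(1+\bar\beta/\delta)\).

For \eqref{eq:small}, define \(t(q)\) by \(\mu_0\{N>t(q)\}=e^{-q}\), so that
\(N\) has the law of \(t(\xi)\). Applying \eqref{eq:level} to
\(\nu=\mu_0(\,\cdot\mid N>t(q))\), for which \(D=q\), gives
\[
 t(q)\le s\,\phi(q/p)+\frac{200\delta}{p}\,s+\frac{p+q+\bar\beta}{\delta}\,w.
\]
The claim follows from Minkowski's inequality, since \(\|\xi\|_p\le p\) and
\[
 \E\,\phi(\xi/p)^p=p\int_0^\infty\bigl(\phi(y)e^{-y}\bigr)^p\dd y
 \le p\int_0^\infty\phi(y)e^{-y}\dd y\le20p.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We use three facts about log-concavity. First, \citet{borell73} proved that,
for an integrable log-concave \(g\) on \((0,\infty)\),
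\begin{equation}\label{eq:borell}
 c\longmapsto\frac1{\Gamma(c)}\int_0^\infty t^{c-1}g(t)\dd t
 \quad\text{is log-concave on }(0,\infty).
\end{equation}
Second, every log-concave law \(P\) with a density satisfies
\begin{equation}\label{eq:kls}
 s_{2p}(P)\le Cs_p(P),\qquad \operatorname{Var}_P(N)\le Cs_1(P)^2.
\end{equation}
The first bound follows from the argument for \eqref{eq:quantile}, applied to
\(\pm u\). For the second, \(N\) is \(s_2(P)\)-Lipschitz in isotropic
coordinates, and isotropic log-concave laws have a Poincar\'e constant bounded
by an absolute constant \citep[Theorem~1.1]{bkl}; see also \citet{sz} and
\citet{bk}.

Third, write \(Z\preceq G\) if \(\E f(Z)\le\E f(G)\) for all convex \(f\).
If \(Z\) is bounded, has mean \(c\), and has a log-concave density \(g\) with
respect to the law of \(G_c\), then
\begin{equation}\label{eq:order}
 Z\preceq G_c .
\end{equation}
This is the classical two-crossing argument. The set \(\{g>1\}\) is a bounded
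interval. If \(l\) is affine and agrees with \(f\) at its endpoints, then
\((g-1)(f-l)\le0\), while \((g-1)l\) has integral zero.

The following estimate will bound \(\bar\beta\).

\begin{lemma}\label{lem:stable}
Suppose that \(Z\preceq G\) and that the law of \(Z\) has density
\(e^{\psi(z_+)}\) with respect to that of \(G\), where \(\psi\) is concave on
\([0,\infty)\) and \(\Sigma=-\psi(0)\) is finite. Put \(\bar z=\E Z_+\), and assume
\(\Prob(0<G<\bar z)>0\). Then \(\Sigma\ge0\) and
\[
 \E\psi(Z_+)+\Sigma\le\kappa\Sigma,\qquad
 \kappa=\frac{\bar z\,\E(\bar z-G)_+}{\E\,G_+(\bar z-G)_+}.
\]
\end{lemma}

\begin{proof}
Test the convex order with \((\bar z-\cdot)_+\). Using \(e^\psi-1\ge\psi\) and
concavity on \([0,\bar z]\), we get
\[
 0\ge\E\bigl(e^{\psi(G_+)}-1\bigr)(\bar z-G)_+
 \ge\E\left(-\Sigma+\bigl(\psi(\bar z)+\Sigma\bigr)\frac{G_+}{\bar z}\right)(\bar z-G)_+ .
\]
Thus \(\psi(\bar z)+\Sigma\le\kappa\Sigma\), and \(\E\psi(Z_+)\le\psi(\bar z)\)
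by Jensen's inequality. Finally, \(\E\psi(Z_+)\) is a relative entropy, hence
nonnegative, and \(\kappa>1\). Therefore \(\Sigma\ge0\).
\end{proof}

For \(p>r-1\) we need to insert a singular weight, which destroys
log-concavity. The next lemma handles this.

\begin{lemma}\label{lem:weight}
Let \(P\) be uniform on a bounded convex set with nonempty interior, and let
\(T\) be a linear functional that is positive on this set, with \(\E_PT=1\).
For \(p\ge1\) and \(0<b<1\),
\[
 \E_P\,N^pT^{b-1}\le\Gamma(b)\bigl(m(P)+Cs_p(P)\bigr)^p.
\]
\end{lemma}

\begin{proof}
Normalise \(s_p(P)=1\), and take \(\xi,\xi'\) independent of \(T\). Since
\[
 \Gamma(1-b)\,t^{b-1}=\int_0^\infty\sigma^{-b}e^{-\sigma t}\dd\sigma,\qquad
 \int_0^\infty\frac{\sigma^{-b}}{1+\sigma}\dd\sigma=\Gamma(1-b)\Gamma(b),
\]
it is enough to show that \((1+\sigma)\E_PN^pe^{-\sigma T}\le(m(P)+C)^p\)
for each \(\sigma>0\). Let \(F(x,z)\) be the density of \(P\) multiplied by
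\(e^{-\sigma(T(x)-z)}\one_{\{T(x)>z\}}\), and put
\[
 \psi(z)=\chi(z)+z+\log(1+\sigma),\qquad \Sigma=-\psi(0).
\]
Our goal becomes
\begin{equation}\label{eq:goal}
 e^{-\Sigma/p}\|N\|_{L^p(\mu_0)}\le m(P)+C.
\end{equation}
By \eqref{eq:order}, \(T\preceq\xi'\), so
\(e^{-\Sigma}=(1+\sigma)\E_Pe^{-\sigma T}\le1\).

We first bound the weak moments of \(\mu_0\). For \(u\in\bb\), the event
\(\{u\ge-2\}\) has probability at least \(1/2\), so
\[
 \E_PT\one_{\{u\ge-2\}}\ge\tfrac14-\E(\tfrac12-\xi')_+\ge\tfrac18.
\]
The measure \((u+3)_+^pP\) is log-concave and has mass at most \(4^p\).
After normalisation, it gives \(T\) a mean of at least \(4^{-p}/8\).
Applying \eqref{eq:order} to this law, we find
\(\E_P(u+3)_+^pe^{-\sigma T}\le8\cdot16^p/(1+\sigma)\). The same holds for
\(-u\), and hence
\begin{equation}\label{eq:weak0}
 e^{-\Sigma/p}s_p(\mu_0)\le C.
\end{equation}

If \(\sigma\le1\), then \(\mathrm d\mu_0/\mathrm dP\le e\), so \eqref{eq:kls}
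gives \(m(\mu_0)\le m(P)+C\). Now \eqref{eq:large}, with \(\delta=p\) and
\(\varpi\) the point mass at zero, gives \eqref{eq:goal} in view of \eqref{eq:weak0}.

If \(\sigma>1\), put \(Z=T-\xi/\sigma\) and \(G=\xi'-\xi/\sigma\), so that
\(Z\preceq G\). The density of \(Z\) is \(\sigma e^{\chi(z)}\) for \(z>0\) and
\(\sigma e^{\sigma z+\chi(0)}\) for \(z<0\). Its ratio to the density of \(G\)
is \(e^{\psi(z_+)}\). Let \(\varpi\) be the law of \(Z_+\). The identity
\(e^{-\sigma t}+\sigma\int_0^te^{-\sigma(t-z)}\dd z=1\) shows that \(\bar\mu=P\).

We have \(1/e=\E(1-\xi)_+\le\bar z\le1\) and \(\E(\bar z-G)_+\le2\), and the
density of \(G\) is at least \(e^{-z}/2\) for \(z>0\). Thus \(\kappa\le C\) in
Lemma~\ref{lem:stable}. Integration by parts gives
\(\int z\chi'\dd\varpi=-\Prob(Z>0)\), while \(\bar z=1-\Prob(Z>0)/\sigma\) and
\(\Prob(Z>0)=1-e^{-\Sigma}/(1+\sigma)\). Consequently
\(\int z\psi'\dd\varpi=-(1-e^{-\Sigma})/\sigma\ge-\Sigma\), and
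\[
 \bar\beta=\int(\psi-z\psi'+\Sigma)\dd\varpi\le(\kappa+1)\Sigma .
\]
Take \(\delta=(\kappa+1)p\) in \eqref{eq:large}. Since
\(e^{-\Sigma/p}(1+\Sigma/p)\le1\), this and \eqref{eq:weak0} give \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A log-concave law is \((-1/r)\)-concave for every \(r\), and \(A_{p,r}\to1\)
as \(r\to\infty\). We may therefore assume \(r<\infty\). We may also assume that
\(p>1\), that \(m>0\), and that \(X\) is not constant.

\medskip\noindent\emph{Lifting.}
By \citet{borell75}, \(X=x_0+MX'\), where \(M\) is linear and \(X'\in\R^k\)
has density \(W^{-(k+r)}\) for a convex function \(W\colon\R^k\to(0,\infty]\).
The set
\[
 K=\{(y,t):t>0,\ tW(y/t)\le1\}
\]
is convex. The substitution \(y=tx\) shows that the measure
\(t^{r-1}\one_K\dd y\dd t\) is finite and that its image under
\((y,t)\mapsto y/t\) is proportional to the law of \(X'\). In particular, \(K\)
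has nonempty interior. It is bounded, since otherwise it would contain a
half-infinite cylinder on which \(t\) is bounded away from zero.

For \(c>0\), let \(\pi_c\) be the law on \(K\) with density proportional to
\(t^{c-1}\), and let \(J_c=\Gamma(c)^{-1}\int_Kt^{c-1}\). The law \(\pi_c\) is
log-concave when \(c\ge1\). Dilating \(K\) does not change the law of \(y/t\),
so we can arrange that \(J_{r-1}=J_r\). On \(\R^{k+1}\) we use the seminorm
\(N(tx_0+My)/(r-1)\), again denoted by \(N\). By Hahn--Banach, its dual ball
consists of the functionals \(u(tx_0+My)/(r-1)\) with \(u\in\bb\).
Put \(b=r-p\) and \(\Sigma=\log(J_r/J_b)\). Homogeneity gives
\begin{equation}\label{eq:lift}
 \|N(X)\|_p=A_{p,r}e^{-\Sigma/p}\|N\|_{L^p(\pi_b)},\qquad
 s_p=A_{p,r}e^{-\Sigma/p}s_p(\pi_b).
\end{equation}
At exponent one, these identities read \(m=m(\pi_{r-1})\) and \(s_1=s_1(\pi_{r-1})\).

\medskip\noindent\emph{The bound \eqref{eq:main} for \(p\le r-1\).}
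Here \(b\ge1\), so
\[
 F(y,t,z)=\frac{(t-z)^{b-1}}{\Gamma(b)}\one_{\{t>z\}}\one_K(y,t)
\]
is log-concave, with \(\mu_0=\pi_b\) and \(e^{\chi(0)}=J_b\). For every \(c>0\),
the beta integral gives
\[
 \int_0^\infty\frac{z^{c-1}}{\Gamma(c)}F(y,t,z)\dd z
 =\frac{t^{b+c-1}}{\Gamma(b+c)}\one_K(y,t).
\]
Fix \(c=p-1\). Using this identity at \(c\) and at \(c+1\), we see that
\(z^{c-1}e^{\chi(z)}/(\Gamma(c)J_r)\) is the density of a law \(\varpi\)
with mean \(c\), and that \(\bar\mu=\pi_{r-1}\). Hence \(w=m+s_1\).

Relative to the law of \(G_c\), the law \(\varpi\) has density \(e^\psi\), where
\(\psi(z)=\chi(z)+z-\log J_r\) and \(\psi(0)=-\Sigma\). The function \(e^\chi\)
is continuous and vanishes at the right end of its support, so integration by
parts gives \(\int z\psi'\dd\varpi=0\). By \eqref{eq:order} and
Lemma~\ref{lem:stable},
\begin{equation}\label{eq:beta}
 \Sigma\ge0,\qquad \bar\beta\le\kappa\Sigma,\qquad
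 \kappa=\frac{\E(c-G_c)_+}{\E(c-G_{c+1})_+}.
\end{equation}

This ratio is continuous in \(c\), and it tends to one as \(c\to\infty\) by the
central limit theorem. Thus \(\kappa\le C\) when \(p\ge2\). In that case,
\eqref{eq:lift} and \eqref{eq:large} with \(\delta=\kappa p\) give
\[
 \|N(X)\|_p\le A_{p,r}e^{-\Sigma/p}\left(1+\frac\Sigma p\right)(m+s_1)+Cs_p
 \le A_{p,r}(m+Cs_p).
\]

If \(p<2\), then \(\mathrm d\pi_{r-1}/\mathrm d\pi_b\) is proportional to \(t^c\).
By \eqref{eq:borell}, its squared \(L^2(\pi_b)\) norm is at most
\(\Gamma(2c+1)/\Gamma(c+1)^2\le2\). Cauchy--Schwarz and \eqref{eq:kls} now give
\[
 \|N\|_{L^p(\pi_b)}\le m(\pi_b)+Cs_1(\pi_b)\le m(\pi_{r-1})+Cs_1(\pi_b).
\]
Since \(\Sigma\ge0\), \eqref{eq:main} follows from \eqref{eq:lift}.

\medskip\noindent\emph{The bound \eqref{eq:main} for \(r-1<p<r\).}
Put \(p_0=r-1\), so that \(p=p_0+1-b\le2p_0\). The mean of \(t\) under \(\pi_1\)
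is \(\tau=J_2/J_1\), and \eqref{eq:borell} gives \(\tau\ge(J_r/J_1)^{1/p_0}\).
By Lemma~\ref{lem:weight} with \(T=t/\tau\), and by \eqref{eq:kls},
\[
 \|N(X)\|_p^p=A_{p,r}^p\frac{J_1}{J_r}\,\tau^{b-1}\,
 \frac{\E_{\pi_1}N^pT^{b-1}}{\Gamma(b)}
 \le A_{p,r}^p\left(\frac{J_1}{J_r}\right)^{p/p_0}
 \bigl(\|N\|_{L^{p_0}(\pi_1)}+Cs_{p_0}(\pi_1)\bigr)^p.
\]
Using \eqref{eq:lift} and \eqref{eq:main} at the exponent \(p_0\), we conclude that
\[
 \|N(X)\|_p\le\frac{A_{p,r}}{A_{p_0,r}}\bigl(\|N(X)\|_{p_0}+Cs_{p_0}\bigr)
 \le A_{p,r}(m+Cs_p).
\]

\medskip\noindent\emph{The bound \eqref{eq:eps}.}
Let \(p\le r-1\), so that \(A_{p,r}\le e\). We begin with the dilation argument
of \citet{borell74}. The set \(H=\{N\le3m\}\subset\R^d\) has measure at least
\(2/3\), and \(H^c\supset\frac2{t+1}(tH)^c+\frac{t-1}{t+1}H\) for \(t>1\). Hence
\[
 \mu\bigl((tH)^c\bigr)^{-1/r}
 \ge\frac{t+1}2\,3^{1/r}-\frac{t-1}2\left(\frac32\right)^{1/r}\ge1+\frac t{3r}.
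\]
Thus \(N(X)/(3m)\) is stochastically dominated by \(1+3r\xi/G_r\), with \(\xi\)
and \(G_r\) independent, and
\begin{equation}\label{eq:crude}
 s_p\le\|N(X)\|_p\le Cpm.
\end{equation}

It suffices to prove \(\|N(X)\|_p\le(1+C\eta)s_p+Cm/\eta\) for \(0<\eta\le1\).
If \(p<2\) or \(\eta<1/p\), this follows from \eqref{eq:crude}. Otherwise, take
\(\delta=\eta p\) in \eqref{eq:small}. By \eqref{eq:lift}, \eqref{eq:beta} and
\(w\le2m\),
\[
 \|N(X)\|_p\le\bigl((20p)^{1/p}+200\eta\bigr)s_p
 +e^{-\Sigma/p}\left(2+\frac{\kappa\Sigma}p\right)\frac{2em}\eta .
\]
The last term is at most \(Cm/\eta\). Since \(\log(20p)\le\eta p+20/\eta\),
\eqref{eq:crude} also gives
\[
 \bigl((20p)^{1/p}-1\bigr)s_p\le\frac{C\log(20p)}p\,s_p\le C\eta s_p+\frac{Cm}\eta .
 \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}[Proof of \textup{(i)}]
Let \(\xi_1,\ldots,\xi_d\) be standard exponential variables and let
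\(V=(r-1)/G_r\), all independent. For \(\eta>0\), put \(X_i=V\xi_i-\eta\log d\).
The vector \((\xi_i/G_r)_i\) has density proportional to
\((1+\sum_ix_i)^{-(d+r)}\) on the positive orthant, so \(X\) is
\((-1/r)\)-concave \citep{borell75}. Let \(N\) be the \(\ell_\infty\) norm.
As \(d\to\infty\), we have \(N(X)/\log d\to\max\{V-\eta,\eta\}\) in \(L^p\) and
\(s_p/\log d\to\eta\). Since \(\E V=1\) and \(\|V\|_p=A_{p,r}\),
\eqref{eq:pair} implies
\[
 A_{p,r}-\eta\le C_1\bigl(1-\eta+\E(2\eta-V)_+\bigr)+C_2\eta .
\]
Both claims follow as \(\eta\downarrow0\), because \(\E(2\eta-V)_+=o(\eta)\).
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let \(R\sim G_{d+1}\), and let \(\omega\) be independent of \(R\) and uniform on
the Euclidean unit ball of \(\R^d\). The pair \((R\omega,R)\) has a log-concave
density, proportional to \(e^{-t}\one_{\{|x|\le t\}}\). With primes denoting
an independent copy, and with \(0<\eta\le1\), take
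\[
 X=(R\omega-R'\omega',\,R-R'),\qquad N(x,t)=\eta|x|+|t|,\qquad p=d/\eta .
\]
Then \(X\) is symmetric and log-concave. Write \(\theta=\omega/|\omega|\), and set
\[
 Z=R'(1+\eta\omega_1')\ge0,\qquad U=R(1+\eta\omega_1)-Z,\qquad V=R(1+\eta|\omega|)-Z.
\]
Every extreme point of \(\bb\), evaluated at \(X\), has the symmetric law of
\(U\). Hence \(s_p^p=2\E U_+^p\). Testing \(N(X)\) in the direction \(\theta\) and
using the rotational invariance of \(\omega'\) gives \(\E N(X)^p\ge\E V_+^p\).

Always \(U\le V\), and \(U\le(1-\eta/8)V\) when \(\theta_1\le1/2\) and
\(|\omega|\ge1/2\). The event \(\{\theta_1>1/2\}\) is independent of \(V\) and has
probability at most \(e^{-d/8}\). The event \(\{|\omega|<1/2\}\) has probability
\(2^{-d}\) and is negatively correlated with \(V_+^p\), which increases with
\(|\omega|\). Therefore
\[
 s_p^p\le2\bigl(e^{-\eta p/8}+e^{-d/8}+2^{-d}\bigr)\E V_+^p
 \le6e^{-\eta p/8}\,\E N(X)^p .
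\]
Moreover, \(m\le\sqrt{2d+2}+2\eta(d+1)\), and conditional Jensen gives
\[
 \|N(X)\|_p\ge\|R-R'\|_p\ge\|\xi-\xi'\|_p\ge p/e.
\]
Divide \eqref{eq:pair} by \(\|N(X)\|_p\) and let \(d\to\infty\). This yields
\(1\le2e\eta^2C_1+e^{-\eta/8}C_2\). For \(\eta=1/(100C_1)\), we get
\(C_2\ge(1+\eta/8)(1-3\eta/50)\ge1+\eta/20\).
\end{proof}

\begin{remark}
We have not optimised the absolute constants. In particular, the exact least
\(C_2\) for log-concave laws with \(C_1=1\) is not determined here. Nor does our
argument reach the stronger conjecture of \citet{lw} that, for symmetric
log-concave \(X\), the fluctuations of \(N(X)\) in \(L^p\) are at most \(Cs_p\).
The obstacle is the term \(Dw/\delta\) in \eqref{eq:level}.
\end{remark}

\end{document}
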